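# Unstable Modes of General Smeared Branes and the Correlated Stability Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the spherically symmetric growing modes of smeared black branes in gravity coupled to any number of massless scalars and Abelian gauge fields, with arbitrary couplings. At each wavenumber $k$ the count equals that of a neutral black string plus the Morse index of a matter energy on a fixed geometry. Every non- and near-extremal smeared brane therefore has an exponentially growing mode throughout a band $0<k<k_c$, where $k_c$ depends only on the product of temperature and entropy. For the multi-charge branes of maximal supergravity, and for a single charge with any dilaton coupling, this is the only such mode. Under a non-degeneracy assumption we also prove a counting form of the correlated stability conjecture for asymptotically flat branes. At long wavelength there is one growing mode for each negative eigenvalue of the thermodynamic Hessian and one for each radial instability. An example shows that further modes can appear at short wavelength.

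## 1 Introduction

A black brane is both a classical solution and a thermodynamic system, and one expects the two notions of stability to be related. The first evidence came from the instability of the neutral black string found by Gregory and Laflamme (GL) [1]. Gubser and Mitra [2] then formulated the correlated stability conjecture (CSC): a translationally invariant brane is classically unstable exactly when it is locally thermodynamically unstable. Reall [3] gave a semi-classical argument for it, and Miyamoto [4] gave analytic evidence for magnetically charged strings. Counterexamples involving scalar fields [5] show that the conjecture needs to be qualified.

Smeared branes carry charge that can flow along the direction of translation invariance. Their static threshold modes were obtained from the neutral one by boosts and U-dualities [6], and Aharony, Marsano, Minwalla and Wiseman [7] extended this map to time-dependent modes. Harmark, Niarchos and Obers [8] used it to construct the unstable mode of non- and near-extremal smeared D$p$-branes, and argued for the CSC in the grand canonical ensemble. Their construction is specific to single-charge branes and takes the neutral dispersion curve from numerics. Their argument for the CSC also assumes that a family of off-shell deformations overlaps sufficiently with the physical perturbations, a point which they leave open.

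Later work has gone in three directions.

- Static threshold modes or non-uniform branches were found for three-charge branes and for Einstein–Maxwell(–dilaton) strings [9].
- Time-dependent modes of charged branes were computed in the hydrodynamic and large-dimension expansions [10].
- Hollands and Wald [11] showed that thermodynamic instability implies negative canonical energy at sufficiently long wavelength, and Keir [12] extended this to general scalars and form fields. Exponential growth was established in vacuum by Prabhu and Wald [13], and by Collingbourne [14] for an explicit interval of wavenumbers in five dimensions.

For general charged branes these results give neither a growing mode, nor an unstable band, nor the number of instabilities.

Here we obtain all three, without duality symmetries, explicit solutions or expansions. Let $\nu(k)$ be the number of spherically symmetric growing modes with wavenumber $k$ along the smeared direction. We show the following.

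- For arbitrary couplings, $\nu(k)$ is the neutral count plus the index of an explicit quadratic form (Theorem 1).
- Every non- or near-extremal smeared brane has a growing mode for all $0<k<k_c$, with $k_c$ fixed by $TS$. If the static sigma model is a symmetric space, then $\nu(k)=1$ in this band and $\nu(k)=0$ above it (Theorem 2).
- At small $k$, $\nu(k)$ is the number of negative eigenvalues of the thermodynamic Hessian plus the number of radial instabilities (Theorem 3). In the spherical sector this replaces the overlap assumption of [8] by a proof.
- For other couplings $\nu(k)$ can be arbitrarily large above $k_c$, even on a background without scalar hair.

We use three known tools: the description of static solutions by geodesics [15], Moncrief's method of solving the constraints inside the quadratic action [16], and the static master equation of Kol and Sorkin [17]. The new step is a deformation of the theory which turns the matter into a probe without changing the space of static solutions.

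Section 2 describes the backgrounds and Section 3 their perturbations. Section 4 proves the counting formula, Section 5 applies it to the GL instability, and Section 6 applies it to the CSC. We conclude in Section 7. Two appendices contain the longer computations.

## 2 Preliminaries

### 2.1 Non- and near-extremal smeared branes

We work in $n+4$ dimensions, $n\ge1$, and write $m=n+1$ and $c=(m+1)/m$. The Lagrangian is
$$16\pi G\,\mathcal L=\sqrt{-g}\Big(\mathcal R-\mathcal G_{ij}(\phi)\,\partial\phi^i\!\cdot\partial\phi^j-\tfrac12K_{IJ}(\phi)F^I_{\mu\nu}F^{J\mu\nu}\Big),\tag{2.1}$$
where $\mathcal G$ and $K$ are smooth and positive definite but otherwise arbitrary.

By a *smeared brane* we mean a static, purely electric solution with a non-degenerate horizon, invariant under $SO(m+1)$ and under translations and reflections of a coordinate $z$. A smeared D$p$-brane takes this form, with $n=6-p$, after reduction along its world-volume. Intersecting branes smeared on a common transverse direction are included in the same way.

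For static fields put $ds^2=-e^{2U}dt^2+e^{-2U/m}\mathbf g$ and $A^I=\psi^Idt$. The equations of motion then say [15] that $Z=(U,\phi,\psi)$ is a harmonic map from $\mathbf g$ to the space $\mathcal T$ with metric
$$ds^2_{\mathcal T}=c\,dU^2+\mathcal G_{ij}d\phi^id\phi^j-e^{-2U}K_{IJ}d\psi^Id\psi^J,\tag{2.2}$$
and that
$$\mathrm{Ric}(\mathbf g)_{ab}=\langle\partial_aZ,\partial_bZ\rangle_{\mathcal T}.\tag{2.3}$$

On a smeared brane $Z$ depends on one variable. It is therefore a geodesic $Z(\tau)$ composed with a harmonic function $\tau$. We normalize $\tau$ so that $U-\tau$ is smooth at the horizon. With dots denoting $d/d\tau$, this gives $\dot U\to1$ at the horizon and $\langle\dot Z,\dot Z\rangle=c$.

It follows that $-e^{2\tau}dt^2+e^{-2\tau/m}\mathbf g$ is a vacuum solution with a regular horizon. Its $\ln g_{zz}$ is harmonic with no flux through the horizon, hence constant, and by Birkhoff's theorem it is the neutral black string. Thus
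$$ds^2=-H^{-m}f\,dt^2+H\Big(\frac{dr^2}{f}+dz^2+r^2d\Omega_m^2\Big),\qquad f=e^{2\tau}=1-\frac{r_0^n}{r^n},\tag{2.4}$$
with $e^{2U}=fH^{-m}$. Primes will denote $\partial_r$. The potentials obey
$$\psi'=\frac{Pq}{w},\qquad w\equiv fr^m,\qquad P\equiv e^{2U}K^{-1},$$
where the $q_I$ are constants. We choose $\psi(r_0)=0$.

The geodesic equation and the normalization give
$$c\ddot U=e^{-2U}K(\dot\psi,\dot\psi)=c(\dot U^2-1)+\mathcal G(\dot\phi,\dot\phi).$$
Hence $\dot U\ge1$ and $\ddot U\ge\dot U^2-1$. If $\dot U$ exceeded $-\coth\tau$ anywhere, it would blow up before $\tau=0$. So $1\le\dot U\le-\coth\tau$, that is,
$$-\frac{2n}{mr}\le\frac{H'}{H}\le0.\tag{2.5}$$

**Near-extremal branes.** For an asymptotically flat brane, $H\to1$ and $\phi\to\phi_\infty$. Except in Sections 2.2 and 6 we need much less. We assume only that the following are bounded along the solution for $r_0\le r<\infty$:

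- $r|\phi'|$;
- the curvature of $\mathcal G$ and its covariant derivatives;
- the covariant derivatives of $K$, measured with $K$ itself.

These conditions hold in the near-extremal limits of smeared D$p$-branes and their intersections, where harmonic functions are replaced by powers of $r$.

### 2.2 Thermodynamics

The surface gravity is $\kappa=2\pi T$ and the chemical potentials are $\mu=\psi(\infty)$. Per unit length,
$$Q=\frac{\Omega_m}{8\pi G}\,q,\qquad TS=\frac{\Omega_m}{16\pi G}\,n\,r_0^n,\qquad dM=T\,dS+\mu\cdot dQ.\tag{2.6}$$
As explained in [8], the charges can be redistributed along $z$. Local stability is therefore governed by the Hessian of $M(S,Q)$ at fixed $\phi_\infty$. We write $\nu_{\rm th}$ for its number of negative eigenvalues.

Rescaling $r_0$ with the geodesic fixed gives $(\delta S,\delta Q,\delta T,\delta\mu)=(mS,nQ,-T,0)$. In this direction the Hessian equals $-mTS$. So $\nu_{\rm th}\ge1$, and the CSC predicts that every smeared brane is unstable.

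## 3 Spherical perturbations of smeared branes

### 3.1 The master equation

For spherically symmetric fields write $ds^2=R^{-2m}ds_3^2+R^2d\Omega_m^2$, and dualize the gauge fields by $d\chi_I=R^{2m}K_{IJ}*_3F^J$. We obtain three-dimensional gravity coupled to scalars $X=(\ln R,\phi,\chi)$:
$$\mathcal L_3=\sqrt{-g_3}\,\big(\mathcal R_3-|\partial X|^2-V\big),\qquad V=-mn\,R^{-2(m+1)},$$
$$|dX|^2=m(m+1)(d\ln R)^2+\mathcal G(d\phi,d\phi)+R^{-2m}K^{-1}(d\chi,d\chi).\tag{3.1}$$
This target metric is positive definite. We perturb the scalars by $X\to\exp_X\Psi$ and the metric by
$$ds_3^2=-N^2e^{2\eta}dt^2+\frac{b^2}{f}e^{2\alpha}(dr+v\,dt)^2+b^2(1+\beta)^2(dz+\gamma\,dr+u\,dt)^2.\tag{3.2}$$
The background has
$$N=\sqrt f\,r^m,\qquad b=r^mH^{(m+1)/2},\qquad R=r\sqrt H,\qquad\chi=qz.$$

Subscripts $t,z$ denote derivatives. The vector $\zeta=X_z$ is a Killing vector of (3.1) orthogonal to $X'$. Put $\ell=N'/N$ and $B=b'/b$. Then (2.5) gives
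$$\frac1{mr}\le B\le\frac mr<\ell.\tag{3.3}$$

Fix $k>0$. We take $\delta\chi,\gamma,u\propto\sin kz$ and all other fields $\propto\cos kz$. Perturbations of the opposite parity are translates of these and are not counted separately.

In Appendix A we show that the gauge is fixed completely by
$$\beta=u=0,\qquad B\alpha+\gamma_z=\langle X',\Psi\rangle,\tag{3.4}$$
and that the Hamiltonian constraint then becomes
$$f(\ell-B)\gamma+\alpha_z=-\langle\zeta,\Psi\rangle.\tag{3.5}$$
These equations determine $\alpha$ and $\gamma$ algebraically from $\Psi$, because their determinant is
$$\Delta=k^2+fB(\ell-B)\ge k^2.$$
The fields $v$ and $\eta$ are also determined algebraically. What remains is the action
$$\int dt\,\Big(\int\frac{b^2}{w}|\Psi_t|^2dr-\mathcal U_k[\Psi]\Big),\qquad\mathcal U_k=\int\mathcal Q\,dr,\tag{3.6}$$
where $\cos^2kz$ and $\sin^2kz$ are replaced by $1$, and
$$\begin{aligned}\mathcal Q={}&w\Big[|\nabla_r\Psi|^2-2\alpha\langle X',\nabla_r\Psi\rangle-2\ell\alpha\gamma_z-2\gamma\big(\langle X',\nabla_z\Psi\rangle+\langle\zeta,\nabla_r\Psi\rangle\big)+\gamma^2|\zeta|^2\Big]\\&+r^m\Big[|\nabla_z\Psi|^2+\mathcal M-W\alpha^2+\alpha\big(b^2\nabla_\Psi V+2\langle\zeta,\nabla_z\Psi\rangle\big)\Big].\end{aligned}\tag{3.7}$$
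Here
$$W=-b^2V-|\zeta|^2,\qquad\mathcal M=\tfrac12b^2\nabla^2_\Psi V-f\,\mathrm{Riem}(\Psi,X',\Psi,X')-\mathrm{Riem}(\Psi,\zeta,\Psi,\zeta),$$
with the curvature positive on spheres. We call the equation of motion of (3.6) the master equation.

### 3.2 Growing modes and the Morse index

A *growing mode* is a linearized solution $\propto e^{\Omega t}$ with $\mathrm{Re}\,\Omega>0$ which is smooth on the future horizon and decays exponentially as $r\to\infty$. We define $\nu(k)$ as the number of independent growing modes modulo gauge. A static perturbation is *regular* if $\eta,\alpha,\beta,\gamma,\Psi$ are smooth functions of $r$ on $[r_0,\infty)$ and decay exponentially.

We call a quadratic form on a Hilbert space *Fredholm* if it is the sum of a coercive form and a compact one. Its index (the largest dimension of a negative subspace) and its nullity are then finite. In a norm-continuous family of such forms, the index is lower semicontinuous and index plus nullity is upper semicontinuous. In particular, **the index is constant wherever the nullity is constant.**

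Let $\mathcal H$ have norm $\int(w|\nabla_r\Psi|^2+r^m|\Psi|^2)dr$. By Section 2.1 and (A.2), the quantities $|X'|$, $|\zeta|$, $B$ and $f\ell$ are smooth at $r_0$ and $O(1/r)$ at infinity. The same then holds for the coefficients which express $\alpha$ and $\gamma$ through $\Psi$. Therefore
$$\mathcal Q=w|\nabla_r\Psi|^2+k^2r^m|\Psi|^2+O(1/r)\big(w|\Psi||\nabla_r\Psi|+r^m|\Psi|^2\big).$$
The embedding of $\mathcal H$ in $L^2(r_0,r_1)$ is compact for every finite $r_1$. So $\mathcal U_k$ is Fredholm on $\mathcal H$, and it depends continuously on $k>0$.

The form $\mathcal U_k$ defines a semibounded self-adjoint operator on $L^2(b^2dr/w)$. Functions supported away from the horizon are dense in $\mathcal H$, by a logarithmic cut-off, since $\int dr/w$ diverges at $r_0$. The negative spectrum of the operator therefore consists of exactly $\mathrm{ind}\,\mathcal U_k$ eigenvalues $-\Omega^2$.

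Appendix A shows that their eigenfunctions are precisely the growing modes. Hence all growth rates are real, and
$$\nu(k)=\mathrm{ind}\,\mathcal U_k.\tag{3.8}$$
It also shows that $\ker\mathcal U_k$ is the space of regular static solutions modulo gauge.

## 4 Counting the unstable modes

### 4.1 Formulation of the result

For static fields, write the spatial part of $ds_3^2$ as $R^{2(m+1)}\bar h$. Then $\mathbf g=N^{2/m}(\bar h+d\Omega_m^2)$ and $e^U=N/R^m$, where $N$ now denotes the full lapse. Up to a total derivative,
$$\mathcal L_3=\sqrt{\bar h}\,N\big(\bar{\mathcal R}+mn+c|\nabla\ln N|^2\big)-\mathcal E,$$
$$\mathcal E=\sqrt{\bar h}\,\big(N|\nabla Y|^2+N^{-1}P(\nabla\chi,\nabla\chi)\big),\tag{4.1}$$
where $Y=(U,\phi)$ has metric $c\,dU^2+\mathcal G$. The first term of $\mathcal L_3$ involves only $\mathbf g$.

Now freeze $\mathbf g$, and take $\delta Y=y\cos kz$ and $\delta\chi=(e/k)\sin kz$. The quadratic part of $\int\mathcal E$ is
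$$\begin{aligned}\mathcal J_k[y,e]=\int dr\,\Big\{&w|\nabla_ry|^2-w\,\mathrm{Riem}(y,Y',y,Y')+k^2r^m|y|^2+\frac{P(e',e')}{k^2r^m}\\&+\frac1w\Big[P(e,e)+2(\nabla_yP)(q,e)+\tfrac12(\nabla^2_yP)(q,q)\Big]\Big\}.\end{aligned}\tag{4.2}$$
We regard it as a form on $\mathcal H$, through $\delta U=-m\,\delta\ln R$.

**Theorem 1.** *For every smeared brane of Section 2.1 and every $k>0$,*
$$\nu(k)=\nu_{\rm vac}(k)+\mathrm{ind}\,\mathcal J_k,\tag{4.3}$$
*where $\nu_{\rm vac}$ is the count for the vacuum black string with the same $r_0$.*

We establish three facts:

(a) The brane can be embedded in a family of theories labelled by $0<s<1$, all with the same $\mathbf g$ and $Z(\tau)$.

(b) Their forms $\mathcal U_k^{(s)}$ extend to a continuous Fredholm family on $0\le s\le1$. The indices at $s=1$ and $s=0$ are the left and right sides of (4.3).

(c) The nullity of $\mathcal U_k^{(s)}$ does not depend on $s$.

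The theorem then follows from Section 3.2.

### 4.2 Proof of the counting formula

**Point (a).** Add a scalar $\hat R$ to the three-dimensional theory, and use the target metric and potential
$$(1-s)\,m(m+1)(d\ln\hat R)^2+s\,|dX|^2,\qquad V_s=-mn\,(\hat R^{1-s}R^s)^{-2(m+1)}.$$
Define $\bar h$ using $\hat R^{1-s}R^s$ in place of $R$, and put $e^{\hat U}=N/\hat R^m$. The static Lagrangian is again (4.1), with $\mathcal E$ replaced by
$$(1-s)\,c\sqrt{\bar h}\,N|\nabla\hat U|^2+s\,\mathcal E.$$
The static equations thus say that $\hat U$ and $Z$ are harmonic and that
$$\mathrm{Ric}(\mathbf g)_{ab}=(1-s)\,c\,\partial_a\hat U\partial_b\hat U+s\,\langle\partial_aZ,\partial_bZ\rangle_{\mathcal T}.\tag{4.4}$$
They are solved by the original $\mathbf g$ and $Z$, with $\hat U=\tau$.

In this background $\hat R=r$, the lapse is unchanged, and $b=r^mH^{s(m+1)/2}$. So (3.3) continues to hold. The derivation of (3.7) uses only the three-dimensional background equations, and it gives a form $\mathcal U^{(s)}_k$.

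**Point (b).** Write the perturbation as $(\hat\Psi/\sqrt{1-s},\,\Psi/\sqrt s)$, so that the Hilbert space does not depend on $s$. The coefficients of (3.7) then depend on $s$ through $\sqrt s$, $\sqrt{1-s}$ and $B$. They do so continuously on $[0,1]$, with $\Delta\ge k^2$ and with the bounds of Section 3.2 holding uniformly. The family is therefore continuous and Fredholm.

At $s=1$ the field $\hat\Psi$ drops out of $\alpha$, $\gamma$ and the potential terms. We get $\mathcal U_k[\Psi]$ plus the positive form $\int(w\hat\Psi'^2+k^2r^m\hat\Psi^2)dr$.

At $s=0$ the background is the vacuum string, and $\alpha,\gamma$ depend on $\hat\Psi$ only. The mixed terms, which are of order $\sqrt s$, vanish. The field $X$ is a probe with static energy $\mathcal E$. Hence
$$\mathcal U_k^{(0)}=\mathcal U_k^{\rm vac}[\hat\Psi]+\mathcal J_k[\Psi].$$

**Point (c).** Let $0<s<1$ and consider a regular static solution. At $k\ne0$ the duality relation expresses $\delta\psi$ and $\delta\chi$ through each other without integration. For example,
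$$\delta\psi_z=-r^{-m}P(\delta\chi'-\gamma q).$$
Since $P=O(f)$, regularity means that $\delta U,\delta\phi,\delta\psi$ are smooth, with $\delta\psi(r_0)=0$.

Decompose
$$\delta Z=\sigma\dot Z+Z_\perp,\qquad\langle\dot Z,Z_\perp\rangle=0.$$
Both parts are regular. Indeed $e^{-2U}K\dot\psi$ is constant, $\dot\psi=O(f)$, and all coefficients grow at most polynomially in $r$.

Because $\dot Z$ is parallel along the geodesic,
$$\delta\langle\partial_aZ,\partial_bZ\rangle=2c\,\partial_{(a}\tau\,\partial_{b)}\sigma.$$
Thus $Z_\perp$ does not enter the linearization of (4.4). The tangential part of the harmonic map equation says that $\tau+\sigma$ is harmonic to first order in the perturbed metric. The normal part is
$$\nabla_r(w\nabla_rZ_\perp)-k^2r^mZ_\perp+w\tau'^2\,\mathrm{Riem}(Z_\perp,\dot Z)\dot Z=0.\tag{4.5}$$

We now need an elementary fact. For $\lambda\ge0$, the equation
$$(wF')'=(k^2r^m+\lambda w\tau'^2)F\tag{4.6}$$
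has no non-zero solution that is bounded at $r_0$ and decays at infinity. To see this, note that $wFF'$ is non-decreasing and tends to zero at infinity. If $F\not\equiv0$, it lies below a negative constant near $r_0$, and then $F^2$ diverges at least logarithmically.

Both $\tau+\sigma$ and $\tau+\delta\hat U$ are harmonic. Their difference solves (4.6) with $\lambda=0$, so $\delta\hat U=\sigma$. The parameter $s$ then drops out of (4.4), and $(\delta\mathbf g,\sigma)$ is a regular static perturbation of the vacuum string.

Conversely, any such vacuum perturbation together with any regular normal solution of (4.5) solves the full system. Gauge transformations act only on $(\delta\mathbf g,\sigma)$. The same decomposition with $\delta\mathbf g=0$ identifies $\ker\mathcal J_k$ with the regular normal solutions of (4.5). Therefore
$$\dim\ker\mathcal U_k^{(s)}=\dim\ker\mathcal U_k^{\rm vac}+\dim\ker\mathcal J_k.$$
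At $s=1$ the same argument applies without $\hat U$, and at $s=0$ the formula follows from (b). This proves Theorem 1. ∎

## 5 The Gregory–Laflamme mode for smeared branes

### 5.1 Neutral black strings

To keep the result independent of numerics, we determine $\nu_{\rm vac}$ analytically. Let $\rho=\delta\ln R$. Equations (3.4) and (3.5) give
$$\alpha=(m+1)\mathcal A\rho,\qquad k\gamma=\frac{m(m+1)}{r}(1-\mathcal A)\rho,\qquad\mathcal A=\Big(1+\frac{2k^2r^{n+2}}{nm\,r_0^n}\Big)^{-1}.$$
Insert these in (3.7) and integrate the $\rho\rho'$ term by parts, using $r\mathcal A'=-(m+1)\mathcal A(1-\mathcal A)$. This gives
$$\frac{\mathcal U_k^{\rm vac}}{m(m+1)}=\int r^m\Big\{f\rho'^2+k^2\rho^2+\frac{2(m+1)(1-\mathcal A)}{r^2}\big[mf-n-(m+1)f\mathcal A\big]\rho^2\Big\}dr.$$
With $\rho=\mathcal A\hat\rho$ it becomes
$$\frac{\mathcal U_k^{\rm vac}}{m(m+1)}=\int r^m\mathcal A^2\big[f\hat\rho'^2+k^2(1-2c\mathcal A)\hat\rho^2\big]dr.\tag{5.1}$$

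Since $\mathcal A$ decreases with $r$, this is positive for $k^2r_0^2\ge n(n+3)/2$. For $\hat\rho=1$ we use $r^mdr\propto-d\mathcal A/\mathcal A^2$. The integral is then a positive multiple of $1-c\mathcal A(r_0)$, which is negative for $k^2r_0^2<n/2$.

It remains to find the kernel. It is shown in [17] that static perturbations with $k\ne0$ reduce, modulo gauge, to a single field $\Xi=\rho-\eta/(r\ell)$ obeying
$$-\frac{(w\Xi')'}{r^m}-\frac{2n(n+2)}{r^2}D^2\,\Xi=-k^2\Xi,\qquad D=\frac{n}{2m(r/r_0)^n-(m+1)}.\tag{5.2}$$
In the gauge $\eta=\beta=0$, the other fields follow algebraically on dividing by $w\ell>0$. Regular solutions therefore correspond to eigenfunctions of (5.2).

At $k=0$, equation (5.2) has the smooth solution $\Xi=(m+1)D-1$. It decreases from $m$ to $-1$ and has exactly one zero. By Sturm's oscillation theorem, (5.2) has exactly one negative eigenvalue $-k_c^2$, and it is simple.

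So $\mathcal U_k^{\rm vac}$ is degenerate only at $k_c$, where its nullity is one. Its index vanishes for $k\ge k_c$, and is a constant not exceeding one for $k<k_c$. The test function above shows that this constant is one. Thus
$$\nu_{\rm vac}(k)=\begin{cases}1,&0<k<k_c,\\0,&k\ge k_c,\end{cases}\qquad k_c=\frac{x_n}{r_0},\qquad\frac n2\le x_n^2<\frac{n(n+3)}2,\tag{5.3}$$
where $x_n$ depends only on the dimension.

### 5.2 Non- and near-extremal smeared branes

**Theorem 2.** *Every smeared brane of Section 2.1 has an exponentially growing mode for each*
$$0<k<k_c=x_n\Big(\frac{n\,\Omega_m}{16\pi G\,TS}\Big)^{1/n}.\tag{5.4}$$
*If $\mathcal T$ is locally symmetric, then $\nu(k)=1$ in this band and $\nu(k)=0$ for $k\ge k_c$.*

The first statement follows from (4.3), (5.3) and the formula for $TS$ in (2.6). That formula depends only on the horizon, so it also holds for near-extremal branes.

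For the second statement, note that in a locally symmetric space the operator $\mathrm{Riem}(\cdot,\dot Z)\dot Z$ is constant in a parallel frame. We evaluate it at the horizon, $\tau\to-\infty$.

Use the orthonormal frame built from $\partial_U$, $\partial_\phi$ and $e^U\partial_\psi$. In this frame the curvature depends only on $\phi$. The connection along the geodesic is linear in $\dot\phi$ and $e^{-U}\dot\psi$, which are $O(e^\tau)$. Hence the frame converges to a parallel one, and $\dot Z\to\partial_U$.

The operator therefore equals $\mathrm{Riem}(\cdot,\partial_U)\partial_U$. By (2.2) this vanishes on $\partial_U$ and $\partial_\phi$, and equals $-1$ on $\partial_\psi$.

Equation (4.5) thus splits into copies of (4.6) with $\lambda=0$ or $1$. A regular $Z_\perp$ has bounded components at the horizon, so it vanishes. Hence $\mathcal J_k$ is non-degenerate for all $k>0$, and its index is constant.

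For large $k$ the term $k^2r^m|y|^2$ dominates the indefinite terms of (4.2), because $P(q,q)/(wr^m)=|\zeta|^2$ is bounded. So the index is zero. ∎

The second statement covers two important classes.

- **One gauge field with $K=e^{a\phi}$, for any $a$.** Here $\mathcal T$ is a line times a surface of constant curvature. Pure Einstein–Maxwell theory is also covered.
- **The metric, scalars and vectors of maximal supergravity in five to ten dimensions.** Here $\mathcal T$ is the symmetric scalar manifold of the reduction on time [18]. Higher forms can consistently be set to zero and Chern–Simons terms do not contribute, since $F^I\wedge F^J=0$ for our fields.

In particular, the mode constructed in [7, 8] is the only spherical instability of smeared D$p$-branes in this sector. The same conclusion holds for smeared D1-D5 and D1-D5-P branes, at all charges and in their near-extremal limits.

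### 5.3 Instabilities at short wavelength

The second term in (4.3) can be large. Take one scalar with $\mathcal G=1$, two gauge fields with $K=\mathrm{diag}(e^{a\phi},e^{-a\phi})$, and equal charges $q_1=q_2=q\neq0$. The asymptotically flat Einstein–Maxwell string with $\phi=0$ is a solution for every $a$.

In (4.2) choose $\delta U=0$, $\delta\phi=\varphi$, $e=aq\varphi\,(1,-1)$ and $k=\epsilon a$. Then
$$\mathcal J_k=\int\Big[\Big(w+\frac{2q^2e^{2U}}{\epsilon^2r^m}\Big)\varphi'^2+a^2\Big(\epsilon^2r^m-\frac{q^2e^{2U}}{w}\Big)\varphi^2\Big]dr.$$
Fix $\epsilon$ so small that the last bracket is negative on some interval. Any finite-dimensional space of test functions supported there is negative once $a$ is large enough. Therefore
$$\nu(\epsilon a)\to\infty\quad\text{as }a\to\infty,$$
while $k_c$ stays fixed.

Thermodynamics cannot account for these modes, since the Hessian is only a $3\times3$ matrix. Nor is the scalar radially unstable, since its energy at $k=0$ and $e=0$ is positive. The modes separate the two charges along the string. A similar mechanism produces charge density waves on AdS branes [19].

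## 6 The CSC at long wavelength

We now assume asymptotic flatness. Consider first the $z$-independent, reflection-symmetric perturbations, for which $\gamma=u=0$. Since $B>0$, we can set $\beta=0$.

For a growing perturbation the charges are unchanged, and the $v$ equation of (A.5) gives $B\alpha=\langle X',\Psi\rangle$. The action is then (3.6) with $k=0$ and $\delta\chi=0$. We call its normalizable growing solutions *radial instabilities*. As in Section 3.2, their number is $\nu_{\rm rad}=\mathrm{ind}\,\mathcal U_0$.

**Theorem 3.** *Suppose that the brane belongs to a smooth family parametrized by $(S,Q)$ at fixed $\phi_\infty$, that the Hessian of $M(S,Q)$ is invertible, and that $\mathcal U_0$ has no zero mode. Then for all sufficiently small $k>0$,*
$$\nu(k)=\nu_{\rm th}+\nu_{\rm rad}.\tag{6.1}$$

The proof compares both sides with the index of an off-shell action.

**The off-shell action.** Consider static, $z$-independent perturbations in which the horizon area and the charges may also change. Write $q\to q+e$, and use the gauge $\beta=\beta_0\vartheta(r)$, where $\vartheta$ is a fixed function of bounded support equal to one near $r_0$. The Hamiltonian constraint integrates to
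$$w\big[B\alpha-\beta'+(\ell-B)\beta-\langle X',\Psi\rangle\big]=\tfrac12nr_0^n\beta_0+\psi\cdot e.\tag{6.2}$$
The integration constant has been chosen so that $\alpha$ is smooth at $r_0$.

Let $\mathcal F[\Psi,\beta_0,e]$ be minus the quadratic part of $\int L_{\rm st}\,dr$, with $L_{\rm st}$ given in (A.1) and $\alpha$ given by (6.2). It is independent of $\eta$, and it reduces to $\mathcal U_0$ when $\beta_0=e=0$. Appendix B shows that it is Fredholm. It plays the role of the off-shell actions of [3, 8], but it is defined on all homogeneous perturbations that satisfy the constraint.

On a static solution, the first variation of $-\int L_{\rm st}\,dr$ is $2\kappa\,\delta b(r_0)+2\mu\cdot\delta q$, plus a term at infinity whose own variation falls off as $r^{-n}$. Hence, for any $\delta_1$ and any linearized static solution $\delta_2$,
$$\mathcal F(\delta_1,\delta_2)=\delta_1b(r_0)\,\delta_2\kappa+\delta_1q\cdot\delta_2\mu=\frac{8\pi G}{\Omega_m}\big(\delta_1S\,\delta_2T+\delta_1Q\cdot\delta_2\mu\big).\tag{6.3}$$

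The tangent space to the family is complementary to the subspace $\beta_0=e=0$. By (6.3) it is also $\mathcal F$-orthogonal to that subspace, and on it $\mathcal F$ is a positive multiple of the Hessian. Therefore $\mathcal F$ is non-degenerate and
$$\mathrm{ind}\,\mathcal F=\nu_{\rm th}+\nu_{\rm rad}.\tag{6.4}$$
For the vacuum string, (B.1) shows that $\mathcal U_0>0$. So $\mathcal F^{\rm vac}$ is non-degenerate with index one.

**The deformation.** Now apply the deformation of Section 4.2, also rescaling $e\to e/\sqrt s$. This gives a continuous Fredholm family $\mathcal F^{(s)}$. At $s=1$ it is $\mathcal F$ plus a positive form. At $s=0$ it is $\mathcal F^{\rm vac}+\mathcal J_0$, where $\mathcal J_0$ is (4.2) with constant $e$ and without the two $k$-dependent terms.

For $s>0$, Appendix B and the analogue of (6.3) identify $\ker\mathcal F^{(s)}$ with the smooth, decaying static solutions that have $\delta\kappa=\delta\mu=0$. For these, $\delta\psi$ vanishes both at the horizon and at infinity. We decompose them as in point (c).

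At the horizon $\dot U=1$, $\dot\phi=0$ and $\delta\psi=0$. Hence $\delta U=\sigma$ there, and $Z_\perp$ does not contribute to $\delta\kappa$. The vacuum part is then a uniform black string of unchanged temperature, so it is pure gauge. What remains is a solution of (4.5) at $k=0$, that is, an element of $\ker\mathcal J_0$.

The nullity is thus independent of $s$. It vanishes at $s=1$, so $\mathcal J_0$ is non-degenerate and
$$\mathrm{ind}\,\mathcal F=1+\mathrm{ind}\,\mathcal J_0.\tag{6.5}$$
Finally, Appendix B shows that $\mathrm{ind}\,\mathcal J_k=\mathrm{ind}\,\mathcal J_0$ for small $k$. Combining (4.3), (5.3), (6.4) and (6.5) gives (6.1). ∎

## 7 Conclusions

The instability of smeared branes does not depend on supersymmetry or U-duality. It holds for every theory of the form (2.1), throughout a band fixed by $TS$, and it persists in the near-extremal limit. Since asymptotically flat smeared branes are also always thermodynamically unstable, the CSC holds for all of them.

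Theorem 3 sharpens this to an equality of numbers, with radial instabilities as the only correction. This correction is in the spirit of the scalar counterexamples of [5]. Section 5.3 shows that the restriction to long wavelengths cannot be removed in general.

Our counts concern spherically symmetric perturbations of the fields in (2.1), with momentum along the smeared direction. The existence of the instability is unaffected by these restrictions, but we have not excluded further non-spherical modes. We have also not treated exactly extremal branes, or branes that carry unsmeared charges along $z$. Unsmeared charges add a potential to the static sigma model, so the argument of point (c) would have to be modified.

## Appendix A: The quadratic action

**Static part.** Let the lapse be $\tilde N$ and the spatial metric be $\tilde a^2dr^2+\tilde b^2(dz+\gamma\,dr)^2$. Up to total derivatives, the ADM form of $\mathcal L_3$ is $L_{\rm kin}+L_{\rm st}$, with
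$$\begin{aligned}L_{\rm st}={}&\frac2{\tilde a}\big[\tilde b'-(\tilde b\gamma)_z\big]\big[\tilde N'-\gamma\tilde N_z\big]+\frac2{\tilde b}\tilde N_z\tilde a_z\\&-\frac{\tilde N\tilde b}{\tilde a}|X'-\gamma X_z|^2-\frac{\tilde N\tilde a}{\tilde b}|X_z|^2-\tilde N\tilde a\tilde b\,V.\end{aligned}\tag{A.1}$$
The background equations are
$$f(2B\ell-|X'|^2)=W,\qquad(wB)'=r^mW,\qquad(w\ell)'=-r^mb^2V,$$
$$\nabla_r(wX')+r^m\nabla_\zeta\zeta=\tfrac12r^mb^2\nabla V,\tag{A.2}$$
where $b^2V=-mn/r^2$. Define
$$\Gamma=B\alpha+\gamma_z-\beta'-\langle X',\Psi\rangle,\qquad\mathcal C=w(\ell-B)\gamma+r^m\big(\alpha_z+\langle\zeta,\Psi\rangle\big).$$

Expand (A.1) to second order at $\beta=0$. The $\eta^2$ terms are $r^mW\eta^2+2wB\eta\eta'$, which form a total derivative. The scalar equation combines the matter terms linear in $\eta$ into derivatives of $w\langle X',\Psi\rangle$ and $r^m\langle\zeta,\Psi\rangle$. The result is
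$$L^{(2)}_{\rm st}=2\eta\big[(w\Gamma)'-\mathcal C_z\big]-\mathcal Q,\tag{A.3}$$
with $\mathcal Q$ as in (3.7).

For $\beta\ne0$, the coefficient of $\eta$ is obtained by replacing $\Gamma$ with $\Gamma+(\ell-B)\beta$. At $k=0$, where $\mathcal C_z=\psi'\cdot e$, this gives (6.2).

**Gauge fixing.** A diffeomorphism $\xi$ acts as
$$\delta\alpha=\xi^{r\prime}+\Big(B-\frac{f'}{2f}\Big)\xi^r,\qquad\delta\beta=B\xi^r+\xi^z_z,\qquad\delta\gamma=\xi^{z\prime}+\frac{\xi^r_z}{f},$$
$$\delta u=\xi^z_t-\frac{N^2}{b^2}\xi^t_z,\qquad\delta\Psi=\xi^rX'+\xi^z\zeta.$$
Using (A.2), we find
$$\delta\Gamma=-\frac{\Delta}{f}\,\xi^r.\tag{A.4}$$
The conditions $\Gamma=0$, $\beta=0$ and $u=0$ therefore fix $\xi^r$, $\xi^z$ and $\xi^t$ in turn, with no integration. Consequently the Noether identities imply the three equations lost by imposing these conditions in the action [20]. The $\eta$ equation is now $\mathcal C=0$, which is (3.5).

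**Kinetic part.** At $\beta=u=0$,
$$L_{\rm kin}^{(2)}=\frac{b^2}{w}\Big[\frac{(f\gamma_t-v_z)^2}{2f}+2Bv\Big(\alpha_t-v'-\Big(B-\frac{f'}{2f}\Big)v\Big)+|\Psi_t-vX'|^2\Big].$$
After integrating $vv'$ by parts, the coefficient of $v^2$ is proportional to $W/f-2B\ell+|X'|^2$. This vanishes by (A.2), so
$$L_{\rm kin}^{(2)}=\frac{b^2}{w}\Big[|\Psi_t|^2+\frac{(f\gamma_t-v_z)^2}{2f}+2v\big(B\alpha_t-\langle X',\Psi_t\rangle\big)\Big].\tag{A.5}$$

When $\Gamma=0$, the last term in the bracket equals $2v_z\gamma_t$ up to a $z$-derivative. It turns the square into $(f\gamma_t+v_z)^2/2f$. The $v$ equation is thus $v_z=-f\gamma_t$, and we obtain (3.6).

Finally, use $(\Psi,\mathcal C)$ as independent variables. The $\mathcal C$ equation then gives $\eta$ as a linear combination of $\Psi$ and $w\nabla_r\Psi$, with coefficients smooth at $r_0$.

**Boundary behaviour.** Let $t_+=t+\int(b/w)\,dr$. At $r_0$ the master equation has a regular singular point with exponents $\pm\Omega/2\kappa$. An eigenfunction is therefore $e^{\Omega t_+}$ times a smooth function of $r$ and $z$. The same then holds for $\alpha,\gamma,\eta$ and $\bar v=bv/w$. At infinity it decays exponentially, by the estimate of Section 3.2.

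In the coordinates $(t_+,r,z)$, all components of the perturbation are manifestly smooth except
$$\delta g_{rr}=\frac{2b^2}{f}(\alpha-\eta-\bar v).$$
To control this one, evaluate at $r_0$ the $\gamma$ equation of (A.3) plus (A.5), and also (3.5). They read
$$\Omega\big(\bar v_z+\eta_z+\langle\zeta,\Psi\rangle\big)+\kappa(\eta_z-\alpha_z)=0,\qquad\Omega\langle\zeta,\Psi\rangle=\kappa\bar v_z-\Omega\alpha_z.$$
Together these give $(\Omega+\kappa)(\alpha-\eta-\bar v)=0$ at $r_0$. So the mode is smooth on the future horizon. It is not pure gauge, because the gauge has been fixed completely.

Conversely, take any growing mode. Each $r$ index costs at most a factor $1/f$ on passing back to the coordinates $(t,r,z)$, so $\Gamma=O(1/f)\,e^{\Omega t_+}$. By (A.4), the transformation to the gauge (3.4) has $\xi^r,\xi^z=O(1)\,e^{\Omega t_+}$. Then $\Psi=O(1)\,e^{\Omega t_+}$ is normalizable and is an eigenfunction. If it vanishes, the whole perturbation is pure gauge.

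For $\Omega=0$, finite energy excludes the logarithmic solutions at $r_0$. Elements of $\ker\mathcal U_k$ therefore give regular static solutions. In the other direction, the transformation of a regular static solution to the gauge (3.4) has $\xi^r=f\Gamma/\Delta=O(f)$, so it preserves regularity.

## Appendix B: The long-wavelength limit

**The form $\mathcal F$.** Let $\mathcal H_0$ be the completion of the functions of bounded support in the norm $\int w|\nabla_r\Psi|^2dr$. By Hardy's inequality this norm controls $\int r^{m-2}|\Psi|^2dr$.

Regard $W$ as a function of $(\ln R,\phi)$ at fixed $b$, and put $\alpha=\langle X',\Psi\rangle/B$. Integrating by parts in (3.7) and using (A.2), we find
$$\mathcal U_0=\int\Big\{w|\nabla_r\Psi|^2-w\,\mathrm{Riem}(\Psi,X',\Psi,X')-r^m\Big[\tfrac12\nabla^2_\Psi W+2\alpha\nabla_\Psi W+2W\alpha^2\Big]\Big\}dr.\tag{B.1}$$

The part $-b^2V$ of $W$ contributes $2mn\,r^{-2}\big(\alpha-(m+1)\rho\big)^2$ to the square bracket. This vanishes identically for the vacuum string. In general $\alpha-(m+1)\rho=O(r^{-n})|\Psi|$. All undifferentiated terms are therefore $O(r^{-m})|\Psi|^2$, which is compact on $\mathcal H_0$ because $m\ge2$.

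By (6.2), the parameters $\beta_0$ and $e$ add a smooth $O(r^{-n})$ term to $\alpha$. Their couplings to $\Psi$ are bounded by a multiple of $\int(|\nabla_r\Psi|+|\Psi|/r)\,dr$ at large $r$, and are continuous on $\mathcal H_0$. So $\mathcal F$ is Fredholm. These estimates hold uniformly in $s$, which gives the continuity of $\mathcal F^{(s)}$.

An element of $\ker\mathcal F^{(s)}$ is smooth at $r_0$ and decays at infinity. Define $\eta$, with $\eta(\infty)=0$, by integrating the difference of the $tt$ and $rr$ equations. That difference gives $B(\eta+\alpha)'$ as a smooth function. Stationarity in $\Psi$ then gives the scalar equations. The $b$ equation follows from the Bianchi identity, since $B>0$. The element is thus a static solution, and (6.3) applies to it.

**The limit of $\mathcal J_k$.** Assume that $\mathcal J_0$ is non-degenerate. Let $\mathcal W$ be a negative subspace of maximal dimension, which we may choose so that its $y$ components have bounded support.

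Multiply the constant $e$ by a cut-off which falls from one to zero on $1/k<r<2/k$. Then $\mathcal J_k$ differs from $\mathcal J_0$ on $\mathcal W$ by $O(k^2)+O(k^{m-1})$. So $\mathrm{ind}\,\mathcal J_k\ge\mathrm{ind}\,\mathcal J_0$ for small $k$.

For the reverse inequality, use the norm
$$\int\big[w|\nabla_ry|^2+r^{-m}(f|e'|^2+|e|^2)\big]dr,$$
and note that $P$ is uniformly comparable to $f$. Let $\mathcal J^\flat$ be (4.2) without its two $k$-dependent terms, with $e$ allowed to depend on $r$. It equals $\int\big(w|\nabla_ry|^2+P(e,e)/w\big)dr$ plus a compact form, and
$$\mathcal J_k\ge\mathcal J^\flat+\frac1{k^2}\int r^{-m}P(e',e')\,dr.$$

Suppose that $\mathrm{ind}\,\mathcal J_{k_j}>\dim\mathcal W$ along a sequence $k_j\to0$. We can then choose unit vectors $(y_j,e_j)$ on which $\mathcal J_{k_j}<0$ and which are $\mathcal J^\flat$-orthogonal to $\mathcal W$. The inequality forces $\int r^{-m}f|e_j'|^2dr\to0$.

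A weak limit of these vectors therefore has constant $e$, is orthogonal to $\mathcal W$, and has $\mathcal J_0\le0$. Since $\mathcal J_0$ is positive definite on the orthogonal complement of $\mathcal W$, the limit is zero. The compact part of $\mathcal J^\flat$ then tends to zero along the subsequence, while the positive part stays bounded away from zero. This contradicts $\mathcal J_{k_j}<0$. Hence $\mathrm{ind}\,\mathcal J_k=\mathrm{ind}\,\mathcal J_0$ for all small $k$.

## References

[1] R. Gregory and R. Laflamme, "Black strings and p-branes are unstable," hep-th/9301052.

[2] S. S. Gubser and I. Mitra, hep-th/0009126 and hep-th/0011127.

[3] H. S. Reall, "Classical and thermodynamic stability of black branes," hep-th/0104071.

[4] U. Miyamoto, "Analytic evidence for the Gubser-Mitra conjecture," arXiv:0709.1028.

[5] J. J. Friess, S. S. Gubser and I. Mitra, hep-th/0508220; A. Buchel and C. Pagnutti, arXiv:1010.5748.

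[6] P. Bostock and S. F. Ross, hep-th/0405026; T. Harmark and N. A. Obers, hep-th/0407094; S. F. Ross and T. Wiseman, hep-th/0503152.

[7] O. Aharony, J. Marsano, S. Minwalla and T. Wiseman, hep-th/0406210.

[8] T. Harmark, V. Niarchos and N. A. Obers, "Instabilities of near-extremal smeared branes and the correlated stability conjecture," hep-th/0509011.

[9] T. Harmark, K. R. Kristjansson, N. A. Obers and P. B. Rønne, hep-th/0606246; B. Kleihaus, J. Kunz and E. Radu, hep-th/0603119; V. P. Frolov and A. A. Shoom, arXiv:0903.2893.

[10] J. Gath and A. V. Pedersen, arXiv:1302.5480; R. Emparan, K. Izumi, R. Luna, R. Suzuki and K. Tanabe, arXiv:1602.05752.

[11] S. Hollands and R. M. Wald, "Stability of black holes and black branes," arXiv:1201.0463.

[12] J. Keir, "Stability, instability, canonical energy and charged black holes," arXiv:1306.6087.

[13] K. Prabhu and R. M. Wald, "Black hole instabilities and exponential growth," arXiv:1501.02522.

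[14] S. C. Collingbourne, "The Gregory-Laflamme instability of the Schwarzschild black string exterior," arXiv:2007.08441.

[15] P. Breitenlohner, D. Maison and G. W. Gibbons, Commun. Math. Phys. 120 (1988) 295; S. Ferrara, G. W. Gibbons and R. Kallosh, hep-th/9702103.

[16] V. Moncrief, Annals Phys. 88 (1974) 323.

[17] B. Kol and E. Sorkin, hep-th/0604015; B. Kol, hep-th/0608001, Eqs. (3.11)–(3.15).

[18] E. Cremmer, I. V. Lavrinenko, H. Lü, C. N. Pope, K. S. Stelle and T. A. Tran, hep-th/9803259.

[19] A. Donos and J. P. Gauntlett, "Holographic charge density waves," arXiv:1303.4398.

[20] H. Motohashi, T. Suyama and K. Takahashi, "Fundamental theorem on gauge fixing at the action level," arXiv:1608.00071.
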